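\documentclass[12pt]{iopart}
\usepackage{iopams}
\def\av#1{\langle #1\rangle}
\def\Cov{{\rm Cov}}
\def\sd{{\rm sd}}
\def\gs{\gamma_{\rm s}}
\def\Tc{T_{\rm c}}

\begin{document}
\title[Density Scaling of Glass Formers on All Time Scales]
{Density Scaling of Glass Forming Liquids: A Sharp Error Bound on All Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From the mode--coupling crossover to the caloric glass transition, the
relaxation of orthoterphenyl depends on density and temperature essentially
through one variable $\rho^\gamma/T$. Such scaling is exact for inverse power
law potentials. We derive an error bound for Brownian particles or rigid
molecules with any smooth interaction. Plotted against $\sqrt{2\ln t}$, the
relaxation functions at two state points agree up to a static quantity, the
thermodynamic length between them. Where fluctuation--response inequalities give
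an error growing like $\sqrt t$, ours grows like $\sqrt{\ln t}$. This growth and
its coefficient are optimal. The bound ties the slope of every isochrone to the
virial--energy correlation and limits how closely a mode--coupling singularity
can be approached. It extends to large samples through a frozen cavity and, with
a larger constant, to inertial dynamics with friction.
\end{abstract}
\pacs{64.70.Pf, 62.50.+p, 61.20.Lc}
\maketitle

\section{Introduction}
An {\it isochrone} is a line of constant relaxation time $\tau$ in the plane of
density $\rho$ and temperature $T$. One speaks of {\it density scaling} when
the isochrones are the lines $\rho^\gamma/T={\rm const}$, and of {\it isochronal
superposition} when the shape of the relaxation is constant along them as well.

Both properties were found in the neutron scattering work on orthoterphenyl
(OTP) reviewed by T\"olle \cite{Tol01}. The crossover predicted by
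mode--coupling theory (MCT) \cite{Got09} was located on a line of constant
$\rho T^{-1/4}$, and the isochrones follow the same direction over twelve decades
in time. The explanation offered was that the liquid behaves like soft spheres
and that its static structure governs its dynamics.

Isomorph theory has since made this idea general \cite{GnSP09,ScDy14}. It is
exact when the Boltzmann factors at two state points are proportional. In any
realistic liquid they are only nearly so. The difficulty is that a small
error in the forces acts for a time which may exceed the microscopic one by a
factor $10^{14}$. Why the error does not accumulate is a question that neither
the soft sphere analogy nor the exact case answers.

In this paper we show that it accumulates at most like $\sqrt{\ln\tau}$. Apart
from corrections given below, the result reads
\begin{equation}\label{intro}
\left|\sqrt{2\ln K\tau_1}-\sqrt{2\ln K\tau_0}\right|\le\ell ,
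\end{equation}
where $K$ is a microscopic rate and $\ell$ is a static length of the path
joining the two state points. No closure approximation and no picture of the
transport mechanism is used. The statement therefore holds on both sides of the
crossover temperature $\Tc$.

After defining the model (section~\ref{Model}) we recall what is known
(section~\ref{Known}) and introduce the quantities to be compared
(section~\ref{Method}). Section~\ref{Theory} contains the bound, its proof, its
optimality and its form for large samples. It is applied to cooling in
section~\ref{Temperature} and to compression in section~\ref{Pressure}. Inertia
is treated in section~\ref{Inertia}.

\section{The Model Liquid}\label{Model}
We consider $N$ particles in a periodic box. Lengths are measured in units of
$\rho^{-1/3}$, so that the configuration space does not change with density. It
is a torus for atoms, and a product of a torus with $N$ rotation groups for rigid
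molecules like the usual models of OTP. The bare mobilities define its metric and
are held fixed in reduced units.

A state point then enters only through the reduced potential $V=\beta U$, with
$\beta=1/k_{\rm B}T$. We follow a smooth path of state points, labelled by $\theta$,
and write $\dot V=\partial V/\partial\theta$. Averages $\av{\ldots}$, covariances,
standard deviations $\sd(\ldots)$ and norms $\|\ldots\|_r$ refer to the Boltzmann
distribution $\mu\propto\rme^{-V}$. Brownian motion is generated by
\begin{equation}
L=\Delta-\nabla V\cdot\nabla,\qquad -\av{f\,Lg}=\av{\nabla f\cdot\nabla g}.
\end{equation}

The only assumption on $V$ is smoothness. A singular core is rounded off at an
arbitrarily high energy. To describe a supercooled liquid one may add a fixed
penalty on crystalline order, which does not contribute to $\dot V$.

One microscopic rate is needed. Let $\kappa(x)\ge0$ be the negative part of the
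lowest eigenvalue of $\nabla^2V+{\rm Ric}$ at the configuration $x$. On the torus
the Ricci tensor vanishes, and $\kappa$ is the curvature of the most unstable
instantaneous normal mode. We choose $r\in[2,\infty]$ and a constant $K>0$ with
\begin{equation}
\|\kappa\|_r\le K\quad\mbox{along the path},\qquad p=\frac{r}{r-1}\in[1,2].
\end{equation}
The choice $r=\infty$ gives $p=1$. A finite $r$ makes $K$ an equilibrium moment,
insensitive to the rounding of the core. Only $\ln K$ will matter.

\section{Density Scaling in OTP and Related Liquids}\label{Known}
\subsection{Observations}
In OTP the crossover moves from 290\,K at ambient pressure to 324\,K at
123\,MPa, while $\rho T^{-1/4}$ stays constant within the error
\cite{Tol01,ToSW98}. Along an isochrone the structure factor $S(Q)$ hardly
changes, and incoherent spectra coincide \cite{Tol01}.

Density scaling was afterwards established for many liquids, with a material
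dependent exponent \cite{AlCA04,CaRo04}. Isochronal superposition has been
verified from picoseconds to seconds \cite{HaSA18}. Neither is exact. The exponent
can vary with the state point \cite{SaHH19}, and simulated liquids with very
similar $S(Q)$ can have very different relaxation times \cite{BeTa09}.

\subsection{Isomorphs}
Let $W=\partial U/\partial\ln\rho$, taken at fixed reduced coordinates, be the
virial. The static quantities of isomorph theory are \cite{GnSP09}
\begin{equation}
C=\sd(\beta U)^2,\qquad \gs=\frac{\Cov(W,U)}{\sd(U)^2},\qquad
R=\frac{\Cov(W,U)}{\sd(W)\,\sd(U)} .
\end{equation}
Here $C$ is the excess heat capacity in units of $k_{\rm B}$, and $\gs$ is the
slope $\rmd\ln T/\rmd\ln\rho$ of a line of constant excess entropy. For $R=1$ the
reduced dynamics is invariant along such a line. Invariance is also obtained in
the limit of high dimension \cite{MaKu16}. For $R<1$ in three dimensions it rests
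on a continuity argument \cite{Dyr13} and on simulations, among them simulations
of OTP \cite{InSD12}. We know of no error estimate.

\subsection{Sensitivity Bounds}
General estimates of the response to a change of $V$ are of three kinds.

The perturbation lemma of Holley and Stroock \cite{HoSt87} is uniform in time.
It involves, however, the full oscillation $\max\dot V-\min\dot V$, which is set by
overlapping cores and is unrelated to $R$.

Fluctuation--response inequalities \cite{DuKP16,DeSa20} use the Fisher
information of a trajectory of duration $t$, here
$\sd(\dot V)^2+t\av{|\nabla\dot V|^2}/2$. The resulting error grows like $\sqrt t$.
The growing term is absent for Newtonian dynamics at fixed density, where
temperature affects only the initial condition. This is the basis of the bound of
Berthier \etal \cite{BeBB05}, which does not cover a change of the forces.

Closest to our work is a result of Dupuis \etal \cite{DuKP20}. For an event of
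probability $\rme^{-h}$ they bound the derivative of the logarithm of this
probability through the cumulant generating function of $\dot V$. For Gaussian
fluctuations the bound is $\sd(\dot V)\sqrt{2h}$. Structural relaxation is not a
rare event, and on trajectories their bound again grows like $\sqrt t$. The new
step below is to replace a correlation function at time $t$ by a weight on {\it
configurations} and to show that this weight is about as rare as $1/Kt$. Their
entropy argument can then be applied.

\section{Method}\label{Method}
\subsection{Relaxed Fraction and Loss}
Let $A$ be a smooth function of the reduced coordinates, possibly with several
components, with $|A|\le1$. Its correlator is $\Phi(t)=\av{A(0)\cdot A(t)}$. For
incoherent scattering $A=(\cos{\bf Q}\cdot{\bf x}_1,\sin{\bf Q}\cdot{\bf x}_1)$,
with ${\bf Q}$ fixed in reduced units. Orientational correlators are included
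as well. We work with
\begin{equation}
\chi(t)=\Phi(0)-\int_0^\infty\rmd u\,\rme^{-u}\Phi(ut),\qquad
\psi(t)=t\,\partial_t\chi(t).
\end{equation}
The {\it relaxed fraction} $\chi$ is the susceptibility at the imaginary
frequency $\rmi/t$. For Brownian motion $\Phi(t)=\int\rme^{-t/t'}\varrho(\rmd t')$
with a positive weight $\varrho$ of mass at most one. Hence
\begin{equation}\label{spectral}
\chi=\int\frac{t}{t+t'}\,\varrho(\rmd t')\le1,\qquad
0\le\psi=\int\frac{tt'}{(t+t')^2}\,\varrho(\rmd t')\le\frac14 .
\end{equation}
We call $\psi$ the {\it loss}, since $\psi\le\chi''(\omega=1/t)\le2\psi$. A
relaxation time is defined by $\chi(\tau)=c$. Different levels $c$ select
different parts of the spectrum.

The function $g=(1-tL)^{-1}A$ is the mean of $A$ after an exponentially
distributed waiting time. Thus $|g|\le1$ and $\chi=\av{A\cdot(A-g)}$. Put
\begin{equation}
w=w_0+w_1,\qquad w_0=|A-g|^2,\qquad w_1=t|\nabla g|^2 .
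\end{equation}
The spectral representation gives $\av{w_1}=\psi$, $\av{w_0}=\chi-\psi$ and the
minimum principle
\begin{equation}\label{minimum}
\chi(t)=\min_f\av{|A-f|^2+t|\nabla f|^2},
\end{equation}
the minimum being attained at $f=g$.

\subsection{Static Widths}
For a function $F$ of the configuration and $h>0$, let $\sigma_h(F)$ be the
smallest $\sigma\ge\sd(F)$ such that
\begin{equation}\label{width}
\ln\left\langle\exp\left[\pm\sqrt{2h}\,(F-\av F)/\sigma\right]\right\rangle\le h
\end{equation}
for both signs. This is the width of the distribution of $F$, probed down to
probabilities $\rme^{-h}$. For Gaussian fluctuations $\sigma_h=\sd(F)$. The
variance alone cannot suffice, since a perturbation confined to the top of a
barrier changes the rate while having a negligible variance.

We denote by $k\ge1$ a number such that
\begin{equation}\label{kdef}
\sigma_h(F)\le k\,\sd(F)\quad\mbox{for all linear combinations $F$ of $U$ and $W$}
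\end{equation}
in the range of $h$ considered. The second derivative of a cumulant generating
function is the variance in the tilted ensemble $\rme^{\lambda F}\mu$. So $k$ is
close to one if this variance changes little for $|\lambda|\le\sqrt{2h}/\sd(F)$.
For $F=\beta U$ that is a relative change of $\beta$ by $\sqrt{2h/C}$.

\section{A Thermodynamic Bound on Structural Relaxation}\label{Theory}
\subsection{Results}
We use the abbreviations
\begin{equation}
y(t)=\sqrt{2\ln(8+Kt)},\qquad h(t)=p\ln(8+Kt)=p\,y(t)^2/2 .
\end{equation}

\noindent
(i)~{\it The Differential Bound}\\
At every state point and for every $t>0$, with $h=h(t)$,
\begin{equation}\label{main}
|\partial_\theta\chi(t)|\le\sigma_h(\dot V)\left(\psi(t)\sqrt{2h}+\frac94\right).
\end{equation}
The first term is a shift along the axis $\ln t$. The second is a change of
amplitude, whose coefficient does not grow with time.

\medskip\noindent
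(ii)~{\it Superposition of Relaxation Functions}\\
Let $t<t'$, and let the continuous function $\sigma(\theta)$ be an upper bound of
$\sigma_h(\dot V)$ for $h(t)\le h\le h(t')$. Define
\begin{equation}
\ell=\int\sigma(\theta)\,\rmd\theta
\end{equation}
along a path from state 0 to state 1. If $y(t')\ge y(t)+\sqrt p\,\ell$, then
\begin{equation}\label{super}
\chi_1(t')\ge\chi_0(t)-\frac94\ell,\qquad \chi_0(t')\ge\chi_1(t)-\frac94\ell .
\end{equation}
Plotted against $y$, the two curves are thus at most $\sqrt p\,\ell$ apart
horizontally and $9\ell/4$ vertically. Nothing is assumed about the line shape. For
Gaussian fluctuations $\ell$ is the usual thermodynamic length \cite{Cro07}.

\medskip\noindent
(iii)~{\it The Relaxation Time}\\
With $h=h(\tau)$ and $\psi=\psi(\tau)$,
\begin{equation}\label{dtau}
\left|\frac{\rmd\ln\tau}{\rmd\theta}\right|\le
\sigma_h(\dot V)\left(\sqrt{2h}+\frac{9}{4\psi}\right).
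\end{equation}
Let $\psi_*$ and $y_*$ be lower bounds of $\psi(\tau)$ and $y(\tau)$ on the path,
and let $\ell=\int\sigma\,\rmd\theta$ with $\sigma\ge\sigma_{h(\tau)}(\dot V)$. Then
\begin{equation}\label{lipschitz}
|y(\tau_1)-y(\tau_0)|\le\left(\sqrt p+\frac{9}{4\psi_*y_*}\right)\ell .
\end{equation}
This is the precise form of (\ref{intro}). Unlike (\ref{super}) it remains
informative for large $\ell$. A lower bound on $\psi$ means that the
$\alpha$--peak does not flatten out.

\subsection{Derivation}\label{Derivation}
(a)~{\it The response is a static covariance.}
Consider
\begin{equation}\label{J}
J_\theta(f,f')=\av{(A-f)\cdot(A-f')+t\,\nabla f\cdot\nabla f'}_\theta .
\end{equation}
Since $(1-tL)g=A$, an integration by parts gives
$J_\theta(f,g_\theta)=J_\theta(g_\theta,f)=\chi_\theta$ for every $f$. For two state
points it follows that
\[
\chi_{\theta'}-\chi_\theta=J_{\theta'}(g_\theta,g_{\theta'})-J_\theta(g_\theta,g_{\theta'}).
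\]
Both terms have the same integrand and differ only in the Boltzmann weight. The
minimizer in (\ref{minimum}) and its gradient are continuous in $\theta$ in the
mean square sense. Dividing by $\theta'-\theta$ we therefore obtain
\begin{equation}\label{response}
\partial_\theta\chi=-\Cov(w,\dot V),\qquad
\frac{\rmd\ln\tau}{\rmd\theta}=\frac{\Cov(w,\dot V)}{\psi}.
\end{equation}
The second form follows by differentiating $\chi(\tau)=c$.

The part due to $w_1$ is the excess of $\dot V$ in the ensemble
$\nu=w_1\mu/\psi$. This ensemble selects the configurations on which the future
value of $A$ depends most steeply. In this sense (\ref{response}) is a version of
Tolman's interpretation of the activation energy \cite{Tol20,PiMT19}, and $\nu$
resembles the current weight of transition path theory \cite{EVa10}.

\medskip\noindent
(b)~{\it The second moment of $w_1$.}
Write $G=|\nabla g|^2$, summed over the components $g^a$. An integration by parts
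gives
\[
\av{G^2}=-\av{G\,g\cdot Lg}-\Big\langle\nabla G\cdot\sum_ag^a\nabla g^a\Big\rangle .
\]
Here $-g\cdot Lg=g\cdot(A-g)/t\le1/(4t)$. Moreover
$|\nabla G|\le2\sqrt G\,|\nabla^2g|$ and $|\sum_ag^a\nabla g^a|\le\sqrt G$. Hence
\[
\av{G^2}\le\frac{\av G}{4t}+2\av{G|\nabla^2g|}
\le\frac{\av G}{4t}+\frac12\av{G^2}+2\av{|\nabla^2g|^2}.
\]
The integrated Bochner formula \cite{BaGL14} states
\begin{equation}\label{bochner}
\av{|\nabla^2g|^2}=\av{|Lg|^2}-\sum_a\av{(\nabla^2V+{\rm Ric})(\nabla g^a,\nabla g^a)} .
\end{equation}
Its right hand side is at most $\av{w_0}/t^2+\av{\kappa G}$. Multiplying the
previous inequality by $2t^2$ and using (\ref{spectral}), we find
\begin{equation}\label{second}
\av{w_1^2}\le\psi/2+4(\chi-\psi)+4t\av{\kappa w_1}\le4+4t\av{\kappa w_1}.
\end{equation}

\medskip\noindent
(c)~{\it The entropy of $\nu$.}
If $\psi=0$ then $w_1=0$ and this step is not needed. Otherwise put
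$Z=\av{w_1^2}/\psi^2\ge1$. H\"older's inequality, applied twice, gives
\[
\av{\kappa w_1}\le K\|w_1\|_p\le K\|w_1\|_1^{1-2/r}\|w_1\|_2^{2/r}=K\psi Z^{1/r}.
\]
With $4\psi\le1$, (\ref{second}) becomes $\psi^2Z\le(4+Kt)Z^{1/r}$. By Jensen's
inequality the relative entropy $H=\av{\ln(w_1/\psi)}_\nu$ is at most $\ln Z$. Thus
\begin{equation}\label{entropy}
H\le p\ln\frac{4+Kt}{\psi^2}\le h(t)+2p\ln\frac1\psi .
\end{equation}
This is the central estimate. It holds whatever the number, height or shape of
the barriers.

\medskip\noindent
(d)~{\it From entropy to response.}
The Gibbs inequality reads
$\lambda(\av F_\nu-\av F)\le H+\ln\av{\rme^{\lambda(F-\av F)}}$ for all real
$\lambda$. As in \cite{DuKP20} we use it with $\lambda$ of the order of
$\sqrt h$. The choice $\lambda=\pm\sqrt{2h}/\sigma_h(F)$ and (\ref{width}) give
\begin{equation}\label{gibbs}
|\av F_\nu-\av F|\le\sigma_h(F)\,\frac{H+h}{\sqrt{2h}} .
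\end{equation}
We take $h=h(t)$, insert (\ref{entropy}) and multiply by $\psi$. Since
$\psi\ln(1/\psi)\le(\ln4)/4$ and $2p/\sqrt{2h}\le2/\sqrt{\ln8}$, whose product is
less than $1/2$,
\[
|\Cov(w_1,F)|\le\sigma_h(F)\left(\psi\sqrt{2h}+1/2\right).
\]
Further, $0\le w_0\le4$ and $\av{w_0}\le1$ imply $\sd(w_0)\le\sqrt3$. As
$1/2+\sqrt3<9/4$, we arrive at
\begin{equation}\label{cov}
|\Cov(w,F)|\le\sigma_h(F)\left(\psi\sqrt{2h}+9/4\right)\quad\mbox{for every }F.
\end{equation}
With (\ref{response}) this proves (\ref{main}) and (\ref{dtau}).

\medskip\noindent
(e)~{\it Integration along the path.}
Note that $\rmd y/\rmd\ln t\le1/y$. Together with (\ref{dtau}) this gives
(\ref{lipschitz}). For (ii), let $t(\theta)$ start at $t$ and grow according to
$\rmd y/\rmd\theta=\sqrt p\,\sigma$, so that it stays below $t'$. Then
$\rmd\ln t/\rmd\theta\ge\sigma\sqrt{2h}$, and (\ref{main}) yields
\[
\frac{\rmd}{\rmd\theta}\chi_\theta(t(\theta))=
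\partial_\theta\chi+\psi\,\frac{\rmd\ln t}{\rmd\theta}\ge-\frac94\sigma .
\]
Since $\chi$ increases with time, integration gives the first inequality of
(\ref{super}). Reversing the path gives the second. This completes the proof of
(i)--(iii).

\medskip
For coherent scattering, $A=N^{-1}\sum_j\rme^{\rmi{\bf Q}\cdot{\bf x}_j}$, the loss is
of order $1/N$ and the constant $9/4$ is wasteful. One then uses (\ref{gibbs}) with
$h=p\ln[(4+K\tau)/\psi^2]$, together with
$\sd(w_0)\le\|A-g\|_4^2\le4\|A\|_4^2$. The result is
\begin{equation}
\left|\frac{\rmd\ln\tau}{\rmd\theta}\right|\le
\sigma_h(\dot V)\sqrt{2h}+\frac{4\|A\|_4^2}{\psi}\,\sd(\dot V),
\end{equation}
where $\|A\|_4^2$ is also of order $1/N$ in a liquid. The price is a term
$2p\ln N$ in $h$.

\subsection{Optimality}
Within the class of smooth potentials the leading term cannot be improved. Take
one coordinate on a circle and
\begin{equation}
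V=\frac n2(\cos x-\theta)^2,\qquad A=\sin x,\qquad
0<\theta_0\le\theta\le\theta_1<1,
\end{equation}
with $n\to\infty$. We choose $r=\infty$, so that $p=1$ and $K=O(n)$.

There are two symmetric wells, and the lower barrier between them has the height
$n(1-\theta)^2/2$. Apart from zero, $-L$ has exactly one exponentially small
eigenvalue, the rest of the spectrum being bounded away from zero \cite{HeSj85}.
It obeys the Arrhenius law $\lambda_1=\exp[-n(1-\theta)^2/2+o(n)]$ \cite{HoKS89}.
In mean square, $A$ approaches a smooth odd function that equals
$\pm\sqrt{1-\theta^2}$ in the wells and varies only near the barrier tops. This
function has an exponentially small Dirichlet form, so its spectral weight lies
at $\lambda_1$. Hence
\[
\chi(t)=(1-\theta^2)\frac{\lambda_1t}{1+\lambda_1t}+o(1),
\]
and likewise for $\psi$. For a level $0<c<1-\theta_1^2$ the loss stays bounded below,
and $y(\tau)=\sqrt n\,(1-\theta+o(1))$.

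On the static side, $\dot V=-n(\cos x-\theta)$ has the variance $n(1+o(1))$.
Completing the square gives
$\av{\rme^{-\lambda\dot V}}=\rme^{n\lambda^2/2}{\cal Z}(\theta+\lambda)/{\cal Z}(\theta)$,
where ${\cal Z}$ is the partition function. Now ${\cal Z}(\theta+\lambda)\le2\pi$,
${\cal Z}(\theta)$ is of order $n^{-1/2}$, and $\av{\dot V}=o(n)$. It follows that
$\sigma_h(\dot V)=\sqrt n\,(1+o(1))$ for $h$ of order $n$.

Both sides of (\ref{lipschitz}) therefore equal
$\sqrt n\,(\theta_1-\theta_0)(1+o(1))$. Neither the power of $\ln\tau$ nor the
coefficient of $\ell$ can be lowered.

\subsection{Extension to Large Samples}\label{Cavity}
The length $\ell$ grows like $\sqrt N$, so that (i)--(iii) are statements about
finite systems. For a large sample the whole box can be replaced by a cavity.

Consider incoherent scattering from atoms with a translation invariant
interaction of finite range. Let $\Lambda$ be a fixed convex region in the box and
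$\Lambda^+$ its enlargement by the interaction range. Draw an equilibrium
configuration conditioned on ${\bf x}_1\in\Lambda$. Freeze the particles outside
$\Lambda$ and let the others move between reflecting walls, as is done in
point--to--set measurements \cite{BeKo12,CaGV12}. Averaging over the frozen
configurations defines $\chi^\Lambda$, $\psi^\Lambda$ and $\tau^\Lambda$.

Let $\dot V^\Lambda$ be the conditional mean of $\dot V$, given ${\bf x}_1$ and the
unlabelled configuration in $\Lambda^+$. We compute $\ell^\Lambda$ from
$\dot V^\Lambda$, and $K$ from the Hessian of the mobile particles, both in the
conditioned ensemble.

\medskip\noindent
(iv)~{\it The Cavity Bound}\\
Statements (i)--(iii) hold for $\chi^\Lambda$ with $\dot V^\Lambda$ in place of
$\dot V$, and $\chi\ge\chi^\Lambda$ at all times. Consequently, for every $N$ and
for $y(t')\ge y(t)+\sqrt p\,\ell^\Lambda$, the bulk functions obey
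\begin{equation}\label{cavity}
\chi_1(t')\ge\chi_0(t)-\delta-\frac94\ell^\Lambda,\qquad
\chi_0(t')\ge\chi_1(t)-\delta-\frac94\ell^\Lambda .
\end{equation}
Here $\delta$ is the larger of the values of $\chi(t)-\chi^\Lambda(t)$ at the two end
points. If $\tau^\Lambda\le b\tau$ at both end points, the bulk times satisfy
\begin{equation}\label{cavitytau}
|y(\tau_1)-y(\tau_0)|\le
\left(\sqrt p+\frac{9}{4\psi^\Lambda_*y^\Lambda_*}\right)\ell^\Lambda
+\frac{\ln b}{\min_{i}y(\tau_i)} .
\end{equation}

To prove this, note first that a common translation of all particles rotates $A$
and $g$ by the same phase. The bulk weight $w$ is thus translation invariant, and
$\chi$ is also its average conditioned on ${\bf x}_1\in\Lambda$. Omitting the
gradients with respect to the frozen particles lowers this average. Minimizing
separately for each frozen configuration, as in (\ref{minimum}), lowers it further,
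to $\chi^\Lambda$.

Step (a) applies to the cavity as it stands. Its weight $w^\Lambda$ depends only on
${\bf x}_1$ and the configuration in $\Lambda^+$, so that
$\Cov(w^\Lambda,\dot V)=\Cov(w^\Lambda,\dot V^\Lambda)$.

In step (b), $n$ mobile particles move in the convex domain $\Lambda^n$. On a
smooth convex domain the reflecting condition removes the boundary term in the first
integration by parts. The boundary term in (\ref{bochner}) is minus the second
fundamental form applied to $\nabla g$, and is not positive \cite{Gri85}. So
(\ref{second}) holds. Corners are handled by exhausting $\Lambda^n$ by smooth convex
domains. The minima (\ref{minimum}) converge, and by strict convexity so do the
minimizers and their gradients in mean square. Then $\av{\kappa w_1}$ converges and
(\ref{second}) survives by Fatou's lemma.

We now average (\ref{second}) over the frozen configurations. Steps (c)--(e) are
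unchanged. Equation (\ref{cavity}) follows from
$\chi_1(t')\ge\chi_1^\Lambda(t')$ and (\ref{super}). Equation (\ref{cavitytau})
follows from $0\le y(\tau^\Lambda)-y(\tau)\le(\ln b)/y(\tau)$. This proves (iv).

\medskip
The number of particles in the box no longer appears. When static correlations are
short ranged, $\ell^\Lambda$ is expected to scale with the square root of the number of
particles in $\Lambda^+$. The relevant size is then that of the smallest cavity
which relaxes like the bulk. This size can be measured. We do not calculate it.

\section{Temperature Dependence}\label{Temperature}
We return to the whole box. In this section and the next we put
\begin{equation}\label{Y}
E=-\left.\frac{\partial\ln\tau}{\partial\ln T}\right|_\rho,\qquad
Y=k\left(\sqrt{2h(\tau)}+\frac{9}{4\psi(\tau)}\right),
\end{equation}
with $k$ from (\ref{kdef}). The quantity $E$ is the apparent isochoric activation
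energy in units of $k_{\rm B}T$.

\subsection{Rounding of the Mode--Coupling Singularity}
For $\theta=\ln T$ we have $\dot V=-\beta U$, and (\ref{dtau}) gives
\begin{equation}\label{fragility}
|E|\le Y\sqrt C .
\end{equation}
The power law $\tau\propto(T-\Tc)^{-\gamma_{\rm mc}}$ of idealized MCT has
$E=\gamma_{\rm mc}T/(T-\Tc)$. It can therefore hold along an isochore only where
\begin{equation}
\frac{T-\Tc}{T}\ge\frac{\gamma_{\rm mc}}{Y\sqrt C}.
\end{equation}
Closer to $\Tc$ the liquid has to leave it, whichever mechanism takes over. Up to
the logarithm in $Y$ the excluded window has the width $N^{-1/2}$. This agrees
with the Newtonian bound \cite{BeBB05} and with the field theory of fluctuations
near $\Tc$ \cite{FrPR11}.

\subsection{Beyond the Crossover}
Take $\theta=\beta$, and let $\sigma_U$ bound $\sigma_{h(\tau)}(U)$ between
$\beta_0$ and $\beta>\beta_0$. Then (\ref{lipschitz}) reads
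\begin{equation}
\ln(8+K\tau)\le\frac12\left[y(\tau_0)+
\left(\sqrt p+\frac{9}{4\psi_*y_*}\right)\sigma_U\,(\beta-\beta_0)\right]^2 .
\end{equation}
A parabola in $1/T$ is known from Gaussian energy landscapes \cite{Bae87} and as a fit
to viscosity data \cite{ElCG09}. Here it is the steepest continuation allowed by
a given width of the energy fluctuations.

\section{Liquids under Pressure}\label{Pressure}
\subsection{Slope of the Isochrones}
Let $\gamma_\tau=(\partial\ln T/\partial\ln\rho)_\tau$. Since
$\partial V/\partial\ln\rho=\beta W$, equation (\ref{response}) gives the exact
expressions
\begin{equation}\label{gammatau}
E=\frac{\Cov(w,\beta U)}{\psi},\qquad \gamma_\tau=\frac{\Cov(w,W)}{\Cov(w,U)} .
\end{equation}
The static exponent $\gs$ is the same ratio with $U$ in place of $w$.

\medskip\noindent
(v)~{\it Dynamic and Static Exponents}\\
For every level $c$, and provided $E\neq0$ and $R\neq0$,
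\begin{equation}\label{cone}
\left|\frac{\gamma_\tau}{\gs}-1\right|\le
\sqrt{\frac1{R^2}-1}\;\sqrt{\frac{CY^2}{E^2}-1}\,.
\end{equation}

For $|R|=1$ this follows from (\ref{gammatau}). Otherwise the functions
\[
F_1=\frac{\beta U}{\sqrt C},\qquad
F_2=\frac{\beta(W-\gs U)}{\gs\sqrt{C(R^{-2}-1)}}
\]
are uncorrelated and have unit variance. Put $a_i=\Cov(w,F_i)/\psi$. Applying
(\ref{cov}) and (\ref{kdef}) to $F=a_1F_1+a_2F_2$ gives $a_1^2+a_2^2\le Y^2$. By
(\ref{gammatau}), $a_1=E/\sqrt C$ and
$a_2=a_1(\gamma_\tau/\gs-1)/\sqrt{R^{-2}-1}$. This is (\ref{cone}).

\medskip
The first factor in (\ref{cone}) is the static imperfection of the liquid. The
second measures how far it is from the largest fragility permitted by
(\ref{fragility}). If that limit is reached, $\gamma_\tau=\gs$ even for $R<1$.

The relaxation time itself enters through $\sqrt{\ln K\tau}$ only. At
$K\tau=10^{14}$ one has $y\simeq8$, whereas $\sqrt{K\tau}=10^7$. An isochrone at
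the crossover and one at the caloric glass transition are thus subject to
bounds that differ by a modest factor, for comparable $C$, $R$, $k$, $\psi$ and $E$.

The thermodynamic combination tabulated for OTP in \cite{Tol01}, with values
between 0.24 and 0.31, is by the chain rule
\begin{equation}
T\left(\frac{\chi_T}{\rmd T/\rmd P|_\tau}-\alpha_P\right)=\frac1{\gamma_\tau}.
\end{equation}
Here $\chi_T$ is the compressibility and $\alpha_P$ the expansivity. Equations
(\ref{gammatau}) and (\ref{cone}) supply the microscopic meaning of this quantity for
Brownian dynamics, without a soft sphere approximation.

\subsection{Isochronal Superposition}
Along a line $\rho^\gamma/T={\rm const}$ with $\theta=\ln\rho$ we have
$\dot V=\beta(W-\gamma U)$. Statements (ii) and (iii) therefore hold with
\begin{equation}
\ell=\int k\sqrt C\,\left[(\gs-\gamma)^2+\gs^2(R^{-2}-1)\right]^{1/2}\rmd\ln\rho .
\end{equation}
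The choice $\gamma=4$ corresponds to the coupling $\rho T^{-1/4}$ found for OTP.
On a line of constant excess entropy the first term in the bracket is absent.
Then (\ref{super}) bounds the departure from isomorph invariance of the entire
relaxation function, at all times, by static quantities proportional to
$\sqrt{1-R^2}$. For $R=1$ exact invariance is recovered.

\subsection{Static Structure Factor}
Let $V$ be a sum of pair terms between identical atoms, and let $\phi({\bf Q})$ be the
Fourier transform of their derivative with respect to $\theta$. In reduced units
$\av{\dot V}=\frac12\sum_{\bf Q}\phi({\bf Q})[S({\bf Q})-1]$. Differentiating only
the Boltzmann weight in this average, we get
\begin{equation}
\sd(\dot V)^2=-\frac12\sum_{{\bf Q}\neq0}\phi({\bf Q})\,\partial_\theta S({\bf Q}),
\end{equation}
a differential form of Henderson's uniqueness theorem \cite{Hen74}.

The conclusion drawn from MCT in \cite{Tol01}, that equal structure factors imply
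equal spectra, thus acquires an error bound independent of MCT. The structure
factor has to be compared with the weight $\phi$, which decays slowly for a steep
core, and the bound involves the square root of its change. Mere similarity of two
curves $S(Q)$, as in \cite{BeTa09}, need not make $\ell$ small.

\section{Inertial Dynamics}\label{Inertia}
We finally consider atoms with velocities $v$ and a friction $\zeta>0$ that is
fixed in reduced units:
\begin{equation}
L=v\cdot\nabla_x-\nabla V\cdot\nabla_v+\zeta(\Delta_v-v\cdot\nabla_v),\qquad
\mu\propto\rme^{-V-v^2/2}.
\end{equation}
The observable $A$ depends on positions only, and $\chi$, $\psi$, $g$ are defined as
before. There is no minimum principle now, and the weight $w$ changes sign. In this
section $\|\ldots\|$ is the mean square norm and $s=1/t$.

\subsection{Microscopic Scales}
We need a bound $D$ on $|\nabla g|$ that is independent of $t$. Let $\Omega\ge1$
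be such that $\zeta\le\Omega$ and $|\nabla^2V|\le\Omega^2$ everywhere. Up to the
time $1/\Omega$ the linearized equation of motion amplifies an initial displacement
by at most a factor $\rme$, with velocities measured in units of $\Omega$.

For later times we use the coupling argument of \cite{GuWa12}. An initial
displacement of size $\epsilon$ is removed within the time $1/\Omega$ along a cubic
polynomial. This requires an additional force of order $\epsilon\Omega^2$. By
Girsanov's formula it changes the mean of any later observable bounded by one by
$O(\epsilon\Omega^{3/2}\zeta^{-1/2})$. So we can take
\begin{equation}
D={\rm const}\left(\max|\nabla A|+\Omega^{3/2}\zeta^{-1/2}\right).
\end{equation}
Repeated differentiation of the Girsanov weight shows that all higher
derivatives of $g$ are bounded too, which justifies the integrations by parts
below. The resolvent identity makes $g$ uniformly continuous in $\theta$, and by
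interpolation the same is true of $\nabla g$.

Next let $\omega\ge s$ be a frequency such that
\begin{equation}\label{omega}
s\|\nabla A\|+D\,\big\|\,|\nabla^2V|\,1_{|\nabla^2V|>\omega^2}\big\|\le\omega^2u_0,
\qquad u_0=\sqrt{s/4\zeta}.
\end{equation}
For long times $\omega=\Omega$ qualifies, so $\omega$ can be kept bounded as
$t\to\infty$. Condition (\ref{omega}) also allows one to disregard curvatures that
occur too rarely to matter.

\subsection{Result and Derivation}
(vi)~{\it The Inertial Bound}\\
With $h=\ln[1+(1+\zeta)D^2t]$,
\begin{equation}\label{inertial}
|\partial_\theta\chi(t)|\le2\sigma_h(\dot V)\left[(1+4\omega/\zeta)\sqrt{2h}+1\right].
\end{equation}
Wherever $\psi(\tau)>0$, equations (\ref{fragility}), (\ref{gammatau}) and (\ref{cone})
hold with the weight $w$ given below and
$Y=2k[(1+4\omega/\zeta)\sqrt{2h}+1]/\psi$.

\medskip
The function $\bar g(x,v)=g(x,-v)$ solves the adjoint of $(1-tL)g=A$. Integration
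by parts gives
\[
-\av{f\,Lf'}=\av{\zeta\nabla_vf\cdot\nabla_vf'+\nabla_xf\cdot\nabla_vf'
-\nabla_vf\cdot\nabla_xf'},
\]
in which $V$ appears only through the Boltzmann weight. We use this integrand in place of
$\nabla f\cdot\nabla f'$ in (\ref{J}). Then $J(f,g)=J(\bar g,f)=\chi$ for every $f$,
and step (a) gives (\ref{response}) with $w=w_0+w_1$,
\begin{eqnarray*}
w_0&=&(A-\bar g)\cdot(A-g),\\
w_1&=&t\,(\zeta\nabla_v\bar g\cdot\nabla_vg+\nabla_x\bar g\cdot\nabla_vg
-\nabla_v\bar g\cdot\nabla_xg).
\end{eqnarray*}

The task is to show that $\av{|w_1|}$ does not grow with $t$. Put $u=\nabla_vg$ and
$z=\nabla_xg$. First,
\begin{equation}\label{u}
\zeta\|u\|^2=-\av{g\cdot Lg}=s\av{g\cdot(A-g)}\le s/4 ,
\end{equation}
that is, $\|u\|\le u_0$. To control $z$ we use the mixed term familiar from
hypocoercivity \cite{Vil09}. Differentiating $Lg=s(g-A)$ gives
\[
-Lu=z-(s+\zeta)u,\qquad -Lz=-sz-q,\qquad q=(\nabla^2V)u-s\nabla A .
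\]
Multiplying the first equation by $u$ and the second by $z$, we find
\[
\zeta\|\nabla_vu\|^2\le\|u\|\,\|z\|,\qquad \zeta\|\nabla_vz\|^2\le\|z\|\,\|q\| .
\]
Multiplying the first by $z$, the second by $u$, and adding, we find
\[
\|z\|^2-(2s+\zeta)\av{u\cdot z}-\av{u\cdot q}=2\zeta\av{\nabla_vu\cdot\nabla_vz}
\le2\|z\|X,
\]
where $X^2=\|u\|\,\|q\|$. This quadratic inequality implies
$\|z\|\le(2s+\zeta)\|u\|+3X$. By (\ref{omega}), $\|q\|\le2\omega^2u_0$ and so
$X\le\sqrt2\,\omega u_0$. Therefore
\[
\av{|w_1|}\le t\,(\zeta\|u\|^2+2\|u\|\,\|z\|)
\le\frac14+\frac{2s+\zeta+3\sqrt2\,\omega}{2\zeta}\le m,
\]
with $m=1+4\omega/\zeta$.

Split $w_1$ into its positive and negative parts, and add to each a constant so that
its mean becomes $m$. Covariances are not affected. Since
$|w_1|\le(1+\zeta)D^2t$ and $m\ge1$, each part divided by $m$ is a probability density
bounded by $\rme^h$. Its entropy is then at most $h$, and (\ref{gibbs}) gives
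$|\Cov(w_1,F)|\le2m\,\sigma_h(F)\sqrt{2h}$.

Finally, $\av{g\cdot(A-g)}\ge0$ by (\ref{u}), whence $\|A-g\|\le1$ and
$\av{|w_0|}\le1$. With $|w_0|\le4$ this gives $\sd(w_0)\le2$. Adding the two
contributions proves (\ref{inertial}) and the analogue of (\ref{cov}), from which
(\ref{fragility}) and (\ref{cone}) follow as before.

\section{Conclusions}
The pressure experiments on OTP suggested that one static coupling controls the
dynamics on all time scales. We have given this statement an error bound. The
change of a relaxation function between two state points is limited by their
thermodynamic distance times the square root of the logarithm of time. The reason is
that the configurations which decide the relaxation have a relative entropy of
at most about $\ln K\tau$, whatever the mechanism of transport. Applied along an
isochore, the bound limits the approach to the mode--coupling singularity. Applied
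along a line of constant excess entropy, it extends isomorph invariance from $R=1$ to
$R<1$.

Several questions remain open. The coefficient in (\ref{inertial}) diverges as the
friction vanishes, so purely Newtonian dynamics is not covered. In a large sample
the bound depends on the size of a cavity that relaxes like the bulk, and we have not
shown that this size stays small. The theory does not explain why $R$ is close to one in van
der Waals liquids, nor does it predict the exponent 4. Finally, the leading term is
optimal, but the additive constants are generous, and we do not claim that the
inequalities are numerically tight for OTP. All quantities entering them
are accessible in simulations, where this can be examined.

\end{document}
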